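\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Dj}{\dot{\Delta}_j}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\nb}[2]{\|#1\|_{\dot{B}^{#2}}}

\begin{document}
\title[A short proof for the Oldroyd-B model without damping]{A short proof of global well-posedness in critical Besov spaces for the Oldroyd-B model without damping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q35, 76A10, 35A01.}
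\keywords{Oldroyd-B model, critical spaces, global solution, commutator estimate.}

\begin{abstract}
We give a short, self-contained proof of the theorem of Chen and Hao that the incompressible Oldroyd-B model without damping is globally well-posed in $\RR^d$, $d\ge2$, for small data in critical Besov spaces. The main point is that, on the Fourier side, every commutator with the convection is dominated pointwise by the same convolution as an ordinary product with $\nabla u$. The a priori estimate then follows from a linear energy identity valid at all frequencies. A single stability estimate gives both existence and uniqueness.
\end{abstract}

\maketitle

\section{Introduction}

The incompressible Oldroyd-B system in $\RR^+\times\RR^d$, $d\ge2$, reads
\begin{equation}\label{OB}
\begin{cases}
u_t+u\cdot\nabla u-\nu\Delta u+\nabla p=\mu_1\nabla\cdot\tau,\\
\tau_t+u\cdot\nabla\tau+a\tau+Q(\tau,\nabla u)=\mu_2D(u),\\
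\nabla\cdot u=0,\qquad (u,\tau)|_{t=0}=(u_0,\tau_0).
\end{cases}
\end{equation}
It describes a viscoelastic fluid with velocity $u$, pressure $p$ and elastic stress $\tau$, a symmetric $d\times d$ matrix. The symmetric and skew-symmetric parts of $\nabla u$ are written $D(u)$ and $W(u)$, and
$$Q(\tau,\nabla u)=\tau W(u)-W(u)\tau-b\big(D(u)\tau+\tau D(u)\big),\qquad b\in[-1,1].$$
We consider the undamped case $a=0$.

For $a>0$, strong solutions were constructed by Guillop\'e and Saut \cite{GS}. The theory in critical Besov spaces is due to Chemin and Masmoudi \cite{CM}, and Zi, Fang and Zhang \cite{ZFZ} removed the smallness of the coupling parameter. Here \emph{critical} means invariant under $(u_0,\tau_0)\mapsto(\lambda u_0(\lambda\,\cdot),\tau_0(\lambda\,\cdot))$, the scaling that \eqref{OB} has when $\nabla\cdot\tau$ and $a\tau$ are dropped. The basic example is $\dot B^{d/2-1}_{2,1}\times\dot B^{d/2}_{2,1}$.

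For $a=0$, Zhu \cite{Zhu} obtained small smooth global solutions in $\RR^3$. Chen and Hao \cite[Theorem 1.2]{CH} then reached the critical regularity. The purpose of this paper is to give a simpler proof of their result, which we now state.

\begin{theorem}\label{main}
Let $d\ge2$, $\nu,\mu_1,\mu_2>0$ and $a=0$. There is $\varepsilon>0$ with the following property. If $u_0\in\dot B^{\frac d2-1}_{2,1}$ is divergence free, $\tau_0\in\dot B^{\frac d2-1}_{2,1}\cap\dot B^{\frac d2}_{2,1}$ is symmetric, and
$$\cE_0\triangleq\|u_0\|_{\dot B^{\frac d2-1}_{2,1}}+\|\tau_0\|_{\dot B^{\frac d2-1}_{2,1}}+\|\tau_0\|_{\dot B^{\frac d2}_{2,1}}\le\varepsilon,$$
then \eqref{OB} has a unique global solution with
\begin{gather*}
u\in C(\RR^+;\dot B^{\frac d2-1}_{2,1})\cap L^1(\RR^+;\dot B^{\frac d2+1}_{2,1}),\\
\tau\in C(\RR^+;\dot B^{\frac d2-1}_{2,1}\cap\dot B^{\frac d2}_{2,1}),\qquad
\PP\nabla\cdot\tau\in L^1(\RR^+;\dot B^{\frac d2-1}_{2,1}+\dot B^{\frac d2}_{2,1}),
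\end{gather*}
where $\PP=I-\nabla\Delta^{-1}\nabla\cdot$ is the Leray projector.
\end{theorem}

\begin{remark}
The proof bounds all these norms by $C\cE_0$. It also shows that the solutions of the system truncated to the frequencies $|\xi|\le n$ converge at the rate $n^{-1/2}$ in a weaker norm, on bounded time intervals.
\end{remark}

The proof in \cite{CH} builds different energies for low and high frequencies. It expands $\PP\nabla\cdot(u\cdot\nabla\tau)$ by an identity from \cite{Zhu}, and estimates the resulting terms one at a time by paradifferential calculus in hybrid Besov spaces. Existence rests on a local theory in $H^s$, a continuation criterion and compactness. Uniqueness rests on logarithmic interpolation and Osgood's lemma. Zhai \cite{Zhai} extended the theorem to an $L^p$ framework. He uses commutators of $u\cdot\nabla$ with localized multipliers of order zero, estimated through Bony's decomposition. He too treats the two frequency ranges separately, and he refers to \cite{CM,CH} for local existence and uniqueness. Bae and Shin \cite{BS} handle more general nonlinearities, for smoother data, with the tools of \cite{CH}. In their study of decay rates, Chen, Fei, Liu and Wu \cite{CFLW} quote Theorem \ref{main} and rederive its dissipative bounds, again with paradifferential tools.

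Our starting point is an elementary inequality. If $\nabla\cdot u=0$ and $A$ is a Fourier multiplier with a bounded Lipschitz symbol $m$, then
\begin{equation}\label{key}
\big|\mathcal F\big([A,u\cdot\nabla]f\big)(\xi)\big|\le \operatorname{Lip}(m)\,|\xi|\,\big(|\widehat{\nabla u}|*|\hat f|\big)(\xi).
\end{equation}
An energy estimate for the $j$-th dyadic block only sees $|\xi|\approx2^j$. There the factor $\operatorname{Lip}(m)|\xi|$ is bounded if $m$ is a localized symbol of order zero. Since the norms in Theorem \ref{main} depend only on the modulus of the Fourier transform, the commutator costs no more than the product of $\nabla u$ and $f$. So all the nonlinear terms are estimated at once by the product law, and one may compute as if the system were linear with constant coefficients.

The second simplification is to compare two solutions three halves of a derivative below the critical level. At that level Gronwall's lemma suffices in every dimension $d\ge2$, and the errors made by a frequency truncation are small. This one estimate replaces the local theory, the continuation criterion, the compactness argument and the logarithmic uniqueness argument.

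The other ingredients are borrowed. The unknown $w=\Lambda^{-1}\PP\nabla\cdot\tau$, where $\Lambda=(-\Delta)^{1/2}$, comes from \cite{Zhu,CH}, and commuting multipliers of order zero with the convection is the approach of \cite{Zhai}. The splitting of $\tau$ into a part determined by $w$ and a passive part appears in \cite{CFLW}. The quadratic form \eqref{L} is Danchin's Lyapunov functional for the linearized compressible Navier--Stokes equations; see \cite{D00} and \cite[Section 4]{D15}. Bounding a commutator through its symbol, and proving that Fourier truncations are Cauchy in a weak norm, are familiar in Sobolev spaces; see Fefferman, McCormick, Robinson and Rodrigo \cite{FMRR} for both. Our contribution is to make these two devices work at the critical regularity, in Lemmas \ref{comm} and \ref{stab}. No estimate from the cited papers is assumed below.

\medskip
\noindent\textbf{Notations.} From now on $s=d/2\ge1$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2$, and $\hat f=\mathcal Ff$ for the unitary Fourier transform. The constants in $\lesssim$ and $\approx$ do not depend on time, on the dyadic index $j$ or on the truncation parameter $n$. The symbol $O(h)$ denotes a function of $x$ whose $L^2$ norm is $\lesssim h$.

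\section{Littlewood-Paley theory and Besov spaces}

\subsection{Littlewood-Paley decomposition}
Let $\cC_j=\{2^{j-1}\le|\xi|\le2^{j+1}\}$ for $j\in\ZZ$. Fix a smooth radial $\varphi\ge0$, supported in $\cC_0$, with $\sum_j\varphi(2^{-j}\xi)=1$ for $\xi\ne0$. We use three families of Fourier multipliers:
$$\widehat{\Dj f}=\varphi(2^{-j}\cdot)\hat f,\qquad \widehat{\Pi_jf}=\mathbf 1_{\cC_j}\hat f,\qquad \widehat{J_nf}=\mathbf 1_{\{|\xi|\le n\}}\hat f\quad(1\le n\le\infty).$$
Thus $\Pi_j\Dj=\Dj$ and $J_\infty=I$. We abbreviate $\Dj f$ to $f_j$, but $u_0,\tau_0$ always denote the data. A \emph{multiplier of degree $k$} is one whose symbol, possibly matrix valued, is smooth away from the origin and homogeneous of degree $k$.

\subsection{Homogeneous Besov spaces}
\begin{definition}
Set $\nb fr=\sum_j2^{jr}\|f_j\|$. For $r\le s$, the space $\dot B^r=\dot B^r_{2,1}$ consists of the tempered distributions $f$ with $\hat f\in L^1_{loc}$ and $\nb fr<\infty$.
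\end{definition}

For a function $F$ of $\xi$, put $[F]_r=\sum_j2^{jr}\|F\|_{L^2(\cC_j)}$. Plancherel's theorem and the Cauchy--Schwarz inequality give
\begin{equation}\label{CS}
\nb fr\approx[\hat f]_r,\qquad \|F\|_{L^1(\cC_j)}\lesssim2^{js}\|F\|_{L^2(\cC_j)}.
\end{equation}
For $r\le s$ the norm therefore controls $\hat f$ in $L^1$ near the origin. Hence $\dot B^r$ is a Banach space embedded in $\mathcal S'$, and it coincides with the usual one \cite{BCD}. The norm of $\dot B^{s+1}$ will only be applied to elements of $\dot B^{s-1}$. It is immediate that $\dot B^s\subset L^\infty$, that $\nb{\nabla f}r\approx\nb f{r+1}$, and that
\begin{equation}\label{elem}
\nb fr\le\nb f{r_1}+\nb f{r_2},\qquad \nb{(I-J_n)f}{r-\gamma}\lesssim n^{-\gamma}\nb fr
\end{equation}
for $r_1\le r\le r_2$ and $\gamma>0$.

We need the classical product law in the following form, which is proved in the Appendix.

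\begin{proposition}\label{prod}
If $\alpha,\beta\le s$ and $\alpha+\beta>0$, then for measurable $F,G\ge0$,
$$[F*G]_{\alpha+\beta-s}\lesssim[F]_\alpha[G]_\beta.$$
\end{proposition}

Every function that we multiply belongs to some $\dot B^r$ with $0\le r\le s$, so its Fourier transform is in $L^1+L^2$. For such functions $\widehat{fg}=(2\pi)^{-s}\hat f*\hat g$, and thus
\begin{equation}\label{product}
\nb{fg}{\alpha+\beta-s}\lesssim\nb f\alpha\nb g\beta\qquad(\alpha,\beta\le s,\ \alpha+\beta>0).
\end{equation}
Write $H(v,\theta)=v\cdot\nabla\theta+Q(\theta,\nabla v)$. Taking $(\alpha,\beta)=(s-1,r+1)$ or $(s,r)$, we get for $-s<r\le s-1$
\begin{equation}\label{bil}
\nb{v\otimes v'}r\lesssim\nb v{s-1}\nb{v'}{r+1},\qquad
\nb{H(v,\theta)}r\lesssim\nb\theta s\nb v{r+1}.
\end{equation}

\subsection{A differential inequality}
Let $y\ge0$ with $y^2$ absolutely continuous, let $h\ge0$ be integrable, and let $\kappa\ge0$ be a constant. Then
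\begin{equation}\label{ode}
\frac12\frac{d}{dt}y^2+\kappa y^2\le hy\quad\Longrightarrow\quad y(t)+\kappa\int_0^ty\dd t'\le y(0)+\int_0^th\dd t'.
\end{equation}
To see this, divide by $(y^2+\eta)^{1/2}$, integrate, and let $\eta\downarrow0$.

\section{A priori estimate}

Let $t_*=2\nu/(\mu_1\mu_2)$ and $\ell=\sqrt{\nu t_*}$. Replacing $(u,\tau)$ by $(\frac{t_*}{\ell}u,\frac2{\mu_2}\tau)(t_*t,\ell x)$ changes the norms by bounded factors and reduces us to the case
$$\nu=\mu_1=1,\qquad\mu_2=2.$$
We treat the system and its truncations together. For $1\le n\le\infty$, consider
\begin{equation}\label{Sn}\tag{$S_n$}
\begin{cases}
u_t+J_n\PP(u\cdot\nabla u)-\Delta u=\PP\nabla\cdot\tau,\\
\tau_t+J_n\big(u\cdot\nabla\tau+Q(\tau,\nabla u)\big)=2D(u),\\
(u,\tau)|_{t=0}=J_n(u_0,\tau_0).
\end{cases}
\end{equation}
Let $X$ be the Banach space of real pairs $(u,\tau)\in\dot B^{s-1}\times(\dot B^{s-1}\cap\dot B^s)$ with $\nabla\cdot u=0$ and $\tau$ symmetric, normed by
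$$\|(u,\tau)\|_X=\nb u{s-1}+\nb\tau{s-1}+\nb\tau s.$$
A \emph{solution} of \eqref{Sn} on $[0,T)$ is a distributional solution such that
$$(u,\tau)\in C([0,T);J_nX),\qquad u\in L^1_{loc}([0,T);\dot B^{s+1}).$$
By \eqref{product}, its time derivative lies in $L^1_{loc}([0,T);\dot B^{s-1})$. So its dyadic blocks are absolutely continuous in $L^2$, which justifies the energy estimates below.

In this class $(S_\infty)$ is equivalent to \eqref{OB}. Indeed, $\PP$ annihilates every gradient in $\dot B^{s-1}$, and conversely one may take $p=\Delta^{-1}\nabla\cdot\nabla\cdot(\tau-u\otimes u)$.

Define $\cE(t)=\sum_j2^{j(s-1)}e_j(t)$, where
$$e_j(t)=\sup_{[0,t]}\big(\|u_j\|+(1+2^j)\|\tau_j\|\big)+\int_0^t\big(4^j\|u_j\|+\min(1,2^j)\|\PP\nabla\cdot\tau_j\|\big)\dd t'.$$
This quantity controls on $[0,t]$ all the norms in Theorem \ref{main}. For $\PP\nabla\cdot\tau$, place the blocks with $j\le0$ in $\dot B^s$ and the others in $\dot B^{s-1}$.

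\begin{proposition}\label{apriori}
There is a constant $C_1$, independent of $n\in[1,\infty]$ and $T$, such that if $4C_1^2\cE_0<1$, then every solution of \eqref{Sn} on $[0,T)$ satisfies
$$\cE(t)\le2C_1\cE_0\qquad\text{for all }t<T.$$
\end{proposition}

The proof uses two lemmas. In both, the nonlinear terms are measured by
$$N_j(f)\triangleq\big\|\,|\widehat{\nabla u}|*|\hat f|\,\big\|_{L^2(\cC_j)}.$$
By Proposition \ref{prod},
\begin{equation}\label{sumN}
\sum_j2^{jr}N_j(f)\lesssim\nb u{s+1}\nb fr\qquad(-s<r\le s).
\end{equation}

\begin{lemma}\label{comm}
Let $u\in\dot B^{s-1}\cap\dot B^{s+1}$ be divergence free, let $f\in\dot B^{s-1}\cap\dot B^s$, and let $M$ be a multiplier of degree $k$. Then
$$\big\|\Pi_j[M\Dj,u\cdot\nabla]f\big\|\le C_M2^{jk}N_j(f)\qquad\text{for all }j\in\ZZ.$$
\end{lemma}

\begin{proof}
Let $m$ be the symbol of $M\Dj$. Since $\nabla\cdot u=0$, we have $\eta\cdot\hat u(\xi-\eta)=\xi\cdot\hat u(\xi-\eta)$. The Fourier transform of the commutator is therefore
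$$(2\pi)^{-s}\int i\,\xi\cdot\hat u(\xi-\eta)\,\big(m(\xi)-m(\eta)\big)\hat f(\eta)\dd\eta.$$
As $|\xi-\eta|\,|\hat u(\xi-\eta)|=|\widehat{\nabla u}(\xi-\eta)|$, this proves \eqref{key}. Finally, $\operatorname{Lip}(m)\lesssim2^{j(k-1)}$ by scaling, and $|\xi|\le2^{j+1}$ on $\cC_j$.
\end{proof}

\begin{lemma}\label{block}
Let $(u,\tau)$ solve \eqref{Sn}, and set $R_j=N_j(u)+(1+2^j)N_j(\tau)$. Then
$$e_j(t)\lesssim A_j(t)\triangleq e_j(0)+\int_0^tR_j\dd t'\qquad\text{for all }j\in\ZZ.$$
\end{lemma}

\begin{proof}
\textbf{Step 1: The localized equations.} Put $\cT_jg=g_t+J_n\Pi_j(u\cdot\nabla g)$. The field $u$ is bounded and divergence free for almost every $t$, so
\begin{equation}\label{skew}
(\cT_jg,g)=\frac12\frac d{dt}\|g\|^2\qquad\text{whenever } g=J_n\Pi_jg.
\end{equation}
For $f=u$ or $f=\tau$ and a multiplier $M$ of degree $k$, Lemma \ref{comm} gives
\begin{equation}\label{rule}
\cT_j(Mf_j)=M\Dj\big(f_t+J_n(u\cdot\nabla f)\big)+O\big(2^{jk}N_j(f)\big).
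\end{equation}
Since $|\mathcal FQ(\tau,\nabla u)|\lesssim|\widehat{\nabla u}|*|\hat\tau|$, the term $Q$ is an error of the same size. Hence
\begin{equation}\label{ruletau}
\cT_j(M\tau_j)=2MD(u_j)+O\big(2^{jk}N_j(\tau)\big).
\end{equation}
Now set
$$w=\Lambda^{-1}\PP\nabla\cdot\tau,\qquad\rho=\tau+2\Lambda^{-1}D(w).$$
Use \eqref{rule} with $f=u$ and $M=\PP$. Use \eqref{ruletau} with the multipliers that send $\tau$ to $w$, $\Lambda w$ and $\rho$, which have degrees $0$, $1$ and $0$. Because $2\PP\nabla\cdot D(u)=-\Lambda^2u$, we obtain
\begin{equation}\label{loc}
\begin{aligned}
\cT_ju_j&=-\Lambda^2u_j+\Lambda w_j+O(R_j),&\qquad \cT_jw_j&=-\Lambda u_j+O(R_j),\\
\cT_j\Lambda w_j&=-\Lambda^2u_j+O(R_j),& \cT_j\rho_j&=O\big(N_j(\tau)\big).
\end{aligned}
\end{equation}

\smallskip
\textbf{Step 2: The energy of $(u,w)$.} Define
\begin{equation}\label{L}
L_j^2=\|u_j\|^2+\|u_j-\Lambda w_j\|^2+2\|w_j\|^2,
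\end{equation}
so that $L_j\approx\|u_j\|+(1+2^j)\|w_j\|$. By \eqref{loc}, $\cT_j(u_j-\Lambda w_j)=\Lambda w_j+O(R_j)$. Then \eqref{skew} yields
\begin{align*}
\frac12\frac d{dt}L_j^2&\le(-\Lambda^2u_j+\Lambda w_j,u_j)+(\Lambda w_j,u_j-\Lambda w_j)-2(\Lambda u_j,w_j)+CR_jL_j\\
&=-\|\Lambda u_j\|^2-\|\Lambda w_j\|^2+CR_jL_j.
\end{align*}
Moreover $\|\Lambda u_j\|^2+\|\Lambda w_j\|^2\gtrsim\min(1,4^j)L_j^2$. By \eqref{ode},
\begin{equation}\label{Lbound}
L_j(t)+\min(1,4^j)\int_0^tL_j\dd t'\lesssim A_j(t).
\end{equation}

\smallskip
\textbf{Step 3: The terms of $e_j$.} The equation for $\rho_j$, with \eqref{skew} and \eqref{ode}, gives $(1+2^j)\|\rho_j(t)\|\lesssim A_j(t)$. Since $\|\tau_j\|\lesssim\|\rho_j\|+\|w_j\|$ and $A_j$ is nondecreasing, this and \eqref{Lbound} bound the supremum in $e_j$.

Next, $\min(1,2^j)\|\Lambda w_j\|\lesssim\min(1,4^j)L_j$, so \eqref{Lbound} bounds the integral containing $\PP\nabla\cdot\tau_j=\Lambda w_j$. It also bounds $4^j\int_0^t\|u_j\|\dd t'$ when $j\le0$. When $j>0$, we pair the equation for $u_j$ with $u_j$ and use \eqref{ode} and \eqref{Lbound}:
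\[
4^j\int_0^t\|u_j\|\dd t'\lesssim\|u_j(0)\|+\int_0^t\big(\|\Lambda w_j\|+R_j\big)\dd t'\lesssim A_j(t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
The function $V(t)=\int_0^t\nb u{s+1}\dd t'$ is continuous, and $V(0)=0$. Multiply the estimate of Lemma \ref{block} by $2^{j(s-1)}$ and sum over $j$. By \eqref{sumN} with $r=s-1$ and $r=s$,
$$\cE(t)\le C_1\cE_0+C_1V(t)\sup_{[0,t]}\|(u,\tau)\|_X.$$
Thus $\cE(t)$ is finite, and $\cE\le C_1\cE_0+C_1V\cE$. As long as $C_1V\le\frac12$, it follows that $V\le\cE\le2C_1\cE_0$, and so $C_1V\le2C_1^2\cE_0<\frac12$. Hence $C_1V$ never reaches $\frac12$, and the bound holds on $[0,T)$.
\end{proof}

\section{The global existence and the uniqueness}

We now prove Theorem \ref{main}. Throughout, $\cE_0\le\varepsilon$, where $\varepsilon\le1$ and $4C_1^2\varepsilon<1$.

\subsection{Approximate solutions and the stability estimate}
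Let $n<\infty$. On functions with spectrum in $\{|\xi|\le n\}$, the norm of $\dot B^{s-1}$ controls that of $\dot B^r$ for every $r\ge s-1$. Also, $Q(\tau,\nabla u)$ is symmetric when $\tau$ is. By \eqref{bil} with $r=s-1$, the system \eqref{Sn} is therefore an ordinary differential equation in the Banach space $J_nX$, given by a bounded linear and a bounded bilinear map. The Cauchy--Lipschitz theorem provides a maximal solution $(u^n,\tau^n)$. It stays bounded in $X$ by Proposition \ref{apriori}, so it is global.

\begin{lemma}\label{stab}
Let $\sigma=s-\frac32$ and $1\le n\le m\le\infty$. Let $(u,\tau)$ and $(\bar u,\bar\tau)$ be global solutions of $(S_n)$ and $(S_m)$, and put $(\delta u,\delta\tau)=(u-\bar u,\tau-\bar\tau)$. If $\varepsilon$ is small enough, then for every $T<\infty$
\begin{equation}\label{diff}
\sup_{[0,T]}\big(\nb{\delta u}{\sigma-1}+\nb{\delta\tau}\sigma\big)+\int_0^T\nb{\delta u}{\sigma+1}\dd t\le C_Tn^{-1/2}.
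\end{equation}
Here $\varepsilon$ is independent of $n,m,T$, the constant $C_T$ is independent of $n,m$, and the right side is zero if $n=\infty$.
\end{lemma}

\begin{proof}
Both solutions obey Proposition \ref{apriori}. Since $d\ge2$, we have $\sigma>-s$, so \eqref{bil} and \eqref{sumN} hold with $r=\sigma$. The differences satisfy
\begin{align}
\delta u_t-\Delta\delta u&=\PP\nabla\cdot\big(\delta\tau-u\otimes\delta u-\delta u\otimes\bar u+F\big),\label{du}\\
\delta\tau_t+u\cdot\nabla\delta\tau&=2D(\delta u)-H(\delta u,\bar\tau)-Q(\delta\tau,\nabla u)+G,\label{dtau}
\end{align}
with the truncation errors
\begin{align*}
F&=(I-J_n)(u\otimes u)-(I-J_m)(\bar u\otimes\bar u),\\
G&=(I-J_n)H(u,\tau)-(I-J_m)H(\bar u,\bar\tau).
\end{align*}
By \eqref{elem}, $u$ and $\bar u$ are bounded by $C(1+T)$ in $L^1(0,T;\dot B^r)$ for $s-1\le r\le s+1$. By \eqref{bil}, the four quadratic expressions in $F$ and $G$ are then bounded by $C(1+T)$ in $L^1(0,T;\dot B^{s-1})$. Also $(\delta u,\delta\tau)(0)=-(I-J_n)J_m(u_0,\tau_0)$. So the second inequality of \eqref{elem} gives
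\begin{equation}\label{err}
\nb{\delta u(0)}{\sigma-1}+\nb{\delta\tau(0)}\sigma+\int_0^T\big(\nb F\sigma+\nb G\sigma\big)\dd t\le C_Tn^{-1/2}.
\end{equation}
As $u,\bar u\in L^1(0,T;\dot B^{\sigma+1})$, the stress equations and \eqref{bil} show that $\tau_t,\bar\tau_t\in L^1(0,T;\dot B^\sigma)$. Thus $\int_0^T\nb{\delta u}{\sigma+1}\dd t$ and $\sup_{[0,T]}\nb{\delta\tau}\sigma$ are finite.

Apply $\Dj$ to \eqref{du}, pair with $\delta u_j$, use \eqref{ode}, and sum with the weights $2^{j(\sigma-1)}$. By \eqref{bil} and \eqref{err}, for $t\le T$,
\begin{equation}\label{duest}
\nb{\delta u(t)}{\sigma-1}+\int_0^t\nb{\delta u}{\sigma+1}\dd t'\lesssim C_Tn^{-1/2}+\int_0^t\big(\nb{\delta\tau}\sigma+\varepsilon\nb{\delta u}{\sigma+1}\big)\dd t'.
\end{equation}
We fix $\varepsilon$ so small that the last term is absorbed by the left side.

Treat \eqref{dtau} in the same way, with the weights $2^{j\sigma}$. Since $(u\cdot\nabla\delta\tau_j,\delta\tau_j)=0$, Lemma \ref{comm} with $M=I$ gives
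$$\big|\big(\Dj(u\cdot\nabla\delta\tau),\delta\tau_j\big)\big|+\big|\big(\Dj Q(\delta\tau,\nabla u),\delta\tau_j\big)\big|\lesssim N_j(\delta\tau)\|\delta\tau_j\|.$$
Using \eqref{sumN}, \eqref{bil} and \eqref{err}, and then \eqref{duest}, we find
\begin{align*}
\nb{\delta\tau(t)}\sigma&\lesssim C_Tn^{-1/2}+\int_0^t\big(\nb{\delta u}{\sigma+1}+\nb u{s+1}\nb{\delta\tau}\sigma\big)\dd t'\\
&\lesssim C_Tn^{-1/2}+\int_0^t\big(1+\nb u{s+1}\big)\nb{\delta\tau}\sigma\dd t'.
\end{align*}
Gronwall's lemma gives the bound for $\delta\tau$, and \eqref{duest} then gives the bounds for $\delta u$.
\end{proof}

\subsection{The existence}
By Lemma \ref{stab}, the sequence $(u^n-u^1,\tau^n-\tau^1)_{n\ge1}$ is Cauchy in $\dot B^{\sigma-1}\times\dot B^\sigma$, uniformly on bounded time intervals. So $(u^n,\tau^n)$ has a limit $(u,\tau)$, and \eqref{diff} holds for $(\delta u,\delta\tau)=(u^n-u,\tau^n-\tau)$. The field $u$ is divergence free, $\tau$ is symmetric, and $(u,\tau)(0)=(u_0,\tau_0)$.

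Each dyadic block converges in $C([0,T];L^2)$. By Proposition \ref{apriori} and Fatou's lemma, the limit satisfies $\cE(t)\le2C_1\cE_0$ for all $t$. In $\cE$ the supremum in time is taken inside the sum over $j$. Hence the series $\sum_j(u_j,\tau_j)$ of continuous functions converges in $X$ uniformly in time, and $(u,\tau)\in C(\RR^+;X)$. Thus $(u,\tau)$ has all the regularity stated in Theorem \ref{main}.

It remains to pass to the limit in the nonlinear terms. We have
\begin{align*}
u^n\otimes u^n-u\otimes u&=u^n\otimes\delta u+\delta u\otimes u,\\
H(u^n,\tau^n)-H(u,\tau)&=H(\delta u,\tau)+Q(\delta\tau,\nabla u^n)+u^n\cdot\nabla\delta\tau.
\end{align*}
By \eqref{product}, \eqref{bil} and \eqref{diff}, all the terms on the right except the last tend to zero in $L^1(0,T;\dot B^\sigma)$. The last one is a divergence, so
$$\nb{u^n\cdot\nabla\delta\tau}{\sigma-1}\lesssim\nb{u^n}s\nb{\delta\tau}\sigma,$$
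and it tends to zero in $L^1(0,T;\dot B^{\sigma-1})$. Finally, $(I-J_n)(u^n\otimes u^n)$ and $(I-J_n)H(u^n,\tau^n)$ tend to zero in $L^1(0,T;\dot B^\sigma)$, as in \eqref{err}. Therefore $(u,\tau)$ solves $(S_\infty)$, and hence \eqref{OB}.

\subsection{The uniqueness}
Any two solutions in the class of Theorem \ref{main} with the same data solve $(S_\infty)$. They need not be assumed small, since Proposition \ref{apriori} applies to every solution. Lemma \ref{stab} with $n=m=\infty$ shows that they coincide. The proof of Theorem \ref{main} is complete.\qed

\section{Appendix}

We include the standard dyadic argument for the product law; compare \cite[Chapter 2]{BCD}.

\begin{proof}[Proof of Proposition \ref{prod}]
Almost everywhere $F\le\sum_k\mathbf 1_{\cC_k}F$, and likewise for $G$. It is therefore enough to show that
$$[F*G]_{\alpha+\beta-s}\lesssim2^{k\alpha+l\beta}$$
when $F$ and $G$ are supported in $\cC_k$ and $\cC_l$ and $\|F\|=\|G\|=1$. By symmetry we may assume $k\le l$.

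If $k\le l-3$, then $F*G$ is supported in $\{2^{l-2}\le|\xi|\le2^{l+2}\}$. Young's inequality and \eqref{CS} give $\|F*G\|\le\|F\|_{L^1}\lesssim2^{ks}$. As $\alpha\le s$,
$$[F*G]_{\alpha+\beta-s}\lesssim2^{ks+l(\alpha+\beta-s)}=2^{(k-l)(s-\alpha)}\,2^{k\alpha+l\beta}\le2^{k\alpha+l\beta}.$$

If $l-2\le k\le l$, then $F*G$ is supported in $\{|\xi|\le2^{l+2}\}$, and $F*G\le1$ by the Cauchy--Schwarz inequality. As $\alpha+\beta>0$,
\[
[F*G]_{\alpha+\beta-s}\lesssim\sum_{j\le l+3}2^{j(\alpha+\beta-s)}2^{js}\lesssim2^{l(\alpha+\beta)}\approx2^{k\alpha+l\beta}.\qedhere
\]
\end{proof}

\end{document}
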